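\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\spm}{{\mathbb S[\pm1]}}
\newcommand{\spzb}{\overline{\operatorname{Spec}\Z}}
\newcommand{\sums}[1]{\langle #1\rangle}

\begin{document}

\title{Riemann--Roch for $\spzb$ from one covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Riemann--Roch theorem of Connes and Consani for
Arakelov divisors on $\spzb$ over $\spm$. One explicit covering of an interval
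by translates of a shorter interval provides minimal generating sets for both
$H^0(D)$ and $H^1(D)$, with no exceptional values. The formula, including its
correction term, then follows by counting powers of $3$.
\end{abstract}

\subjclass[2020]{14C40, 14G40, 11R56, 11P81}
\maketitle

\section{Introduction}

On a curve over a finite field, the Riemann--Roch theorem computes a difference
of two integers, the dimensions of $H^0(D)$ and $H^1(D)$. The analogy with number
fields, discussed by A.~Weil \cite{Weil}, has given rise to several arithmetic
counterparts. Counting sections leads to an asymptotic formula, as in S.~Lang's
book \cite{Lang}. Weighting them by a Gaussian leads to an exact formula with
real-valued dimensions, as in the work of G.~van der Geer and R.~Schoof
\cite{GS}. For the field $\Q$, A.~Connes and C.~Consani \cite{CC} obtained an exact
formula with integer dimensions. They regard the two cohomologies as modules
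over the base $\spm$, whose scalars are $-1,0,1$, and define the dimension as a
least number of generators. The purpose of this paper is to give a simpler proof
of their main result.

\begin{theorem}[Connes--Consani]\label{main}
For every Arakelov divisor $D$ on $\spzb$,
\begin{equation}\label{rr}
\dim_\spm H^0(D)-\dim_\spm H^1(D)
=\big\lceil \deg' D+\log_3 2\big\rceil'-\mathbf 1_L(\deg' D).
\end{equation}
Here $\deg'D=\deg D/\log 3$, the function $\lceil x\rceil'$ is odd and equals
$\lceil x\rceil$ for $x\ge0$, and $\mathbf 1_L$ is the indicator function of the set
\[
L=\bigcup_{j\ge0}\Big(\log_3\frac{3^j}{2},\ \log_3\frac{3^j+1}{2}\Big),
\]
which has finite Lebesgue measure.
\end{theorem}

The number $3$ enters our proof through a single identity. With $I_t=[-t,t]$,
\begin{equation}\label{three}
I_t+\{-w,0,w\}=I_{t+|w|}\qquad\text{whenever } |w|\le 2t,
\end{equation}
because the three translates leave no gap. So one generator can enlarge an
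interval by any factor between $1$ and $3$. Iterating, we pass from $I_r$ to $I_R$
in $N(R/r)$ steps, where for $t>0$
\begin{equation}\label{N}
N(t):=\#\{j\in\Z_{\ge0}\mid 3^j<t\}=\min\{k\in\Z_{\ge0}\mid 3^k\ge t\}.
\end{equation}
Put $\lambda=e^{\deg D}$. The choice $(r,R)=(\frac12,\lfloor\lambda\rfloor+\frac12)$
gives generators of $H^0(D)$, and the choice $(r,R)=(\lambda,\frac12)$ gives
generators of $H^1(D)$.

Let us compare this with earlier work. The definitions, the adelic reduction,
the values of the two dimensions and their lower bounds by counting and by
measure are all due to \cite{CC}. We reprove everything that we use. The longest
step in the computation of \cite{CC} is the upper bound for $H^0(D)$. With
$n=\lfloor\lambda\rfloor$, it starts from the numbers
\begin{equation}\label{weights}
1,\ 3,\ \dots,\ 3^{k-2},\quad n-\tfrac12(3^{k-1}-1).
\end{equation}
These also solve the generalized weighing problem of Bachet, studied by S.~Park
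\cite{Park} and \O.~R{\o}dseth \cite{Rod}. E.~O'Shea's account
\cite[Proposition~1]{OS} proves this by the integer form of \eqref{three}, and a
version of the problem allowing errors is treated in \cite{BO}. Weights may be
repeated, however, whereas generators must be distinct, and the last number in
\eqref{weights} repeats an earlier one for infinitely many $n$. For this reason
\cite[Proposition~3.3]{CC} needs two further constructions and a separate
treatment of $n=2,5$. The generators of $H^1(D)$ are then found by another
argument, using negative powers of $3$. The sequel \cite{CC2} proves a different
formula, with scalars $0,1$ and generators of both signs, and meets a similar
case analysis.

Our proof differs in three ways. First, we give the last generator a minus sign.
This changes neither the signed sums nor the absolute values, and it rules out
repetitions. Second, we carry out the construction for real intervals, so that
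it serves for both cohomologies. Third, we write every term of \eqref{rr} as a
number of powers of $3$, so that the comparison of the two sides needs no
division into ranges of degrees.

Section~\ref{sec2} gives the definitions and puts the two cohomologies in
concrete form. Section~\ref{sec3} proves the covering lemma and applies it to
$H^0(D)$. Section~\ref{sec4} applies it to $H^1(D)$ and ends with the proof of
Theorem~\ref{main}. Appendix~\ref{app} checks that the definitions agree with
their homotopical formulation in \cite{CC}.

\section{The cohomology $H^\bullet(D)$}\label{sec2}

We follow the definitions of \cite{CC}. For an abelian group $A$, the functor
$HA$ sends the pointed set $k_+=\{*,1,\dots,k\}$ to $A^k$, and acts on pointed maps
by summing over fibres. All the $\spm$-modules below are subfunctors $M\subset HA$
stable under changes of sign. In such a module, a sum $x_1+\dots+x_k$ is
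\emph{defined} when $(x_1,\dots,x_k)\in M(k_+)$, and its value is then the sum in
$A$. The empty sum is $0$. For example, for $\lambda>0$,
\[
\|H\Z\|_\lambda(k_+):=\Big\{(x_i)\in\Z^k \Bigm| \sum|x_i|\le\lambda\Big\}.
\]
A module may also carry a \emph{tolerance relation} $\sim$, that is, a reflexive
and symmetric relation on each $M(k_+)$, preserved by pointed maps. When none is
specified, $\sim$ is equality.

\begin{definition}\label{dim}
A finite subset $F\subset M(1_+)$ \emph{generates} $M$ if
\begin{enumerate}
\item[(a)] no two distinct elements of $F$ are related by $\sim$;
\item[(b)] every $x\in M(1_+)$ is related to a defined sum $\sum_{f\in F}\alpha_f f$
with all $\alpha_f\in\{-1,0,1\}$.
\end{enumerate}
The least cardinality of a generating set is denoted $\dim_\spm M$.
\end{definition}

Let $\A_\Q=\A_f\times\R$ be the adeles, with $\Q$ embedded diagonally, and let
$\Zh=\prod_p\Z_p\subset\A_f$. An Arakelov divisor is a finite formal sum
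$D=\sum_p a_p\{p\}+a\{\infty\}$ with $a_p\in\Z$ and $a\in\R$. Its degree is
$\deg D=\sum_p a_p\log p+a$. Put $c=\prod_p p^{-a_p}$ and
\[
H\cO(D)(k_+):=\Big\{(u_i)\in(c\Zh\times\R)^k \Bigm| \sum|u_{i,\infty}|\le e^a\Big\}.
\]
Addition of adeles gives a morphism
\[
\psi:H\Q\times H\cO(D)\longrightarrow H\A_\Q .
\]
The module $H^0(D)$ is the kernel of $\psi$. The module $H^1(D)$ is $H\A_\Q$, with
$x\sim y$ if and only if $x-y$ lies in the image of $\psi$.

We write $d$ for the usual distance on $\R/\Z$.

\begin{proposition}\label{reduce}
Let $\lambda=e^{\deg D}$.
\begin{enumerate}
\item[(i)] $H^0(D)\simeq\|H\Z\|_\lambda$.
\item[(ii)] There is a surjective homomorphism $\pi:\A_\Q\to\R/\Z$ such that, for
$x,y\in H^1(D)(1_+)=\A_\Q$,
\[
x\sim y\iff d(\pi(x),\pi(y))\le\lambda .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by $c^{-1}$ is an additive automorphism of $\A_\Q$. It preserves
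$\Q$, sends $c\Zh$ to $\Zh$, and changes the bound $e^a$ into $e^a/c=\lambda$. We may
therefore assume that $c=1$ and $e^a=\lambda$. We use the standard equalities
$\Q\cap\Zh=\Z$ and $\Q+\Zh=\A_f$.

(i) The kernel consists of the tuples $((q_i),(-q_i))$ with $q_i\in\Q\cap\Zh=\Z$
and $\sum|q_i|\le\lambda$.

(ii) For $x=(x_f,x_\infty)\in\A_\Q$, the rationals $q$ with $x_f-q\in\Zh$ form one
coset of $\Z$. Hence $\pi(x):=x_\infty-q \bmod\Z$ is a well-defined homomorphism.
It is onto, since $\pi(0,t)=t\bmod\Z$. Finally, $x$ lies in the image
$\Q+(\Zh\times I_\lambda)$ of $\psi$ exactly when some $q$ in this coset satisfies
$|x_\infty-q|\le\lambda$, that is, when $d(\pi(x),0)\le\lambda$.
\end{proof}

\section{The dimension of $H^0(D)$}\label{sec3}

For a finite subset $F$ of an abelian group, let $\sums F$ be the set of sums
$\sum_{f\in F}\alpha_f f$ with $\alpha_f\in\{-1,0,1\}$. It has at most $3^{\#F}$
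elements.

\begin{lemma}\label{cover}
For all $r,R>0$ there is a set $F\subset\R$ with $N(R/r)$ elements such that
\begin{enumerate}
\item[(i)] $I_R\subset I_r+\sums F$;
\item[(ii)] $\sum_{f\in F}|f|=\max(R-r,0)$;
\item[(iii)] distinct elements of $F$ differ by more than $2r$;
\item[(iv)] $F\subset\Z$ if $r,R\in\frac12+\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\le r$, take $F=\emptyset$. Otherwise let $k=N(R/r)\ge1$ and $s=3^{k-1}r$, so
that $s<R\le3s$, and take
\[
F=\{2\cdot3^jr\mid 0\le j\le k-2\}\cup\{s-R\}.
\]
By \eqref{three}, the elements $2\cdot 3^jr$ enlarge $I_r$ successively to
$I_{3r},I_{9r},\dots,I_s$. Since $|s-R|\le2s$, the last element enlarges $I_s$ to
$I_R$. This proves (i). The absolute values add up to $(s-r)+(R-s)$, which is
(ii). The elements $2\cdot3^jr$ are at least $2r$ and at least $4r$ apart, while
$s-R$ is negative. This gives (iii) and $\#F=k$. If $r,R\in\frac12+\Z$, then
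$2r\in\Z$ and $s\in\frac12+\Z$, which gives (iv).
\end{proof}

\begin{proposition}\label{h0}
Let $\lambda=e^{\deg D}$ and $n=\lfloor\lambda\rfloor$. Then
$\dim_\spm H^0(D)=N(2n+1)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{reduce}(i) we may work with $\|H\Z\|_\lambda$, whose value at
$1_+$ is $V=\{-n,\dots,n\}$. If $F$ generates, then $V\subset\sums F$. So
$3^{\#F}\ge2n+1$, that is, $\#F\ge N(2n+1)$.

Conversely, Lemma~\ref{cover} with $(r,R)=(\frac12,n+\frac12)$ gives a set $F$ of
$N(2n+1)$ integers with $\sum|f|=n$. Thus $F\subset V$, and all its signed sums are
defined. Each $x\in V$ is within $\frac12$ of an element of $\sums F$, and equals
it because both are integers. This is condition (b) of Definition~\ref{dim}.
Condition (a) is automatic, since $\sim$ is equality.
\end{proof}

\begin{remark}
For $n=2,5,7$ the generating sets are $\{1,-1\}$, $\{1,3,-1\}$ and $\{1,3,-3\}$.
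Definition~\ref{dim}, like the definition in \cite[Section~3 and
Appendix~A]{CC}, allows both $f$ and $-f$ to belong to $F$. For $n\ne2,5$, the
constructions of \cite[Proposition~3.3]{CC} give in addition positive generators
with sum $n$. Positivity plays no role in Theorem~\ref{main}.
\end{remark}

\section{The dimension of $H^1(D)$}\label{sec4}

\begin{proposition}\label{h1}
Let $\lambda=e^{\deg D}$. Then $\dim_\spm H^1(D)=N\big(\frac1{2\lambda}\big)$.
\end{proposition}

\begin{proof}
All sums are defined in $H\A_\Q$. Let $\pi$ be as in
Proposition~\ref{reduce}(ii). If $G\subset\A_\Q$ generates, the closed balls of
radius $\lambda$ centred at the points of $\pi(\sums G)$ cover $\R/\Z$. Comparing
measures gives $3^{\#G}\cdot2\lambda\ge1$, that is, $\#G\ge N(\frac1{2\lambda})$.

Conversely, let $F$ be given by Lemma~\ref{cover} with $(r,R)=(\lambda,\frac12)$.
For each $f\in F$ choose an adele whose image under $\pi$ is $f\bmod\Z$. Since
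$I_{1/2}$ maps onto $\R/\Z$, part (i) of the lemma shows that these adeles satisfy
(b). For distinct $f,g\in F$, parts (iii) and (ii) give
\[
2\lambda<|f-g|\le|f|+|g|<\tfrac12 .
\]
So the distance between $f$ and $g$ in $\R/\Z$ is $|f-g|>\lambda$, and (a) holds.
We have found a generating set with $N(\frac1{2\lambda})$ elements.
\end{proof}

It remains to subtract the two dimensions.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda=e^{\deg D}$ and $n=\lfloor\lambda\rfloor$, so that
$\deg'D=\log_3\lambda$. By \eqref{N}, $N(3^x)=\max(\lceil x\rceil,0)$ for all real
$x$. Hence $\lceil x\rceil'=N(3^x)-N(3^{-x})$, and for $x=\log_3(2\lambda)$ this reads
\begin{equation}\label{ceil}
\big\lceil\deg'D+\log_32\big\rceil'=N(2\lambda)-N\big(\tfrac1{2\lambda}\big).
\end{equation}
Since $3^j$ is odd,
\[
3^j<2n+1\iff \tfrac12(3^j+1)\le n\iff 3^j+1\le2\lambda .
\]
The intervals $(3^j,3^j+1)$ are disjoint, so
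\begin{equation}\label{exc}
N(2\lambda)-N(2n+1)=\#\{j\ge0\mid 3^j<2\lambda<3^j+1\}=\mathbf 1_L(\deg'D).
\end{equation}
Subtracting \eqref{exc} from \eqref{ceil}, the right side of \eqref{rr} equals
$N(2n+1)-N(\frac1{2\lambda})$. By Propositions~\ref{h0} and~\ref{h1}, so does the
left side. Finally, the measure of $L$ is
$\sum_{j\ge0}\log_3(1+3^{-j})\le\sum_{j\ge0}3^{-j}<\infty$.
\end{proof}

\appendix

\section{The $\Gamma$-space $\mathbf H(D)$}\label{app}

In \cite[Appendix~B]{CC}, $H^1(D)$ and $H^0(D)$ are introduced as the homotopy in
degrees $0$ and $1$ of a $\Gamma$-space $\mathbf H(D)$. For completeness, we
check that this gives the modules of Section~\ref{sec2}.

Put $E=H\Q\times H\cO(D)$. At $k_+$, the space $\mathbf H(D)$ is a simplicial
subset of the simplicial group which the Dold--Kan correspondence attaches to
the addition map $(\Q\times\A_\Q)^k\to\A_\Q^k$. Its $m$-simplices are the tuples
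$(b;e_1,\dots,e_m)$ with $b\in\A_\Q^k$ and $(e_1,\dots,e_m)\in E((mk)_+)$. The edge
$(b;e)$, with label $e$, has ends $b$ and $b+\psi(e)$. For a $2$-simplex $z$, the
label of $\partial_1z$ is the sum of the labels of $\partial_0z$ and $\partial_2z$.

The homotopy in degree $0$ is the set of vertices, two of them being related
when an edge joins them. This is $H^1(D)(k_+)$ with its relation $\sim$.

The homotopy in degree $1$ is the set of edges with both ends at $0$, which is
the kernel of $\psi$. Two such edges are related when they are the faces
$\partial_1z$ and $\partial_2z$ of a $2$-simplex with $\partial_0z=0$. This forces
their labels to agree, and each edge is related to itself by a degenerate
simplex. So the relation is equality, and we obtain $H^0(D)(k_+)$.

\end{document}
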